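\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\BII}{\mathrm{B}\Sigma^0_2}
\newcommand{\II}{\mathrm{I}\Sigma^0_1}
\newcommand{\III}{\mathrm{I}\Sigma^0_2}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cod}{\mathrm{Cod}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Ps}{\mathsf{P}}
\newcommand{\EE}{\mathcal{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{question}[thm]{Question}

\title{The Ramsey-like theorems which are conservative over $\Sigma^0_2$-bounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

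\begin{document}
\maketitle

\begin{abstract}
Patey and Yokoyama proved that Ramsey's theorem for pairs and two colors ($\RT^2_2$) is $\Pi^0_3$-conservative over $\II$, and Hwang has since obtained $\Pi^1_1$-conservation over $\RCA+\BII$. We determine how far this extends to tuples of arbitrary size. We introduce the comb principle $\CP$ and show that $\WKL+\RT^2_2+\CP$ is $\Pi^1_1$-conservative over $\RCA+\BII$. This theory is strictly stronger than $\WKL+\RT^2_2$, and it proves every Ramsey-like statement which is $\Pi^1_1$-conservative over $\RCA+\BII$. The conservativity of such a statement is decidable, and is equivalent to the existence of low$_2$ solutions. For every Ramsey-like statement, conservative or not, we also axiomatize its $\Pi^1_1$ consequences over $\RCA+\BII+\neg\III$.
\end{abstract}

\section{Introduction}

Ramsey's theorem $\RT^n_k$ provides an infinite homogeneous set for each coloring $f:[\N]^n\to k$. For $n\ge3$ and $k\ge2$ it has the first-order strength of Peano arithmetic. The case of pairs is much weaker: Patey and Yokoyama~\cite{PY} showed that $\WKL+\RT^2_2$ is $\tilde\Pi^0_3$-conservative over $\II$, and hence finitistically reducible. Later work enlarged the class of sentences, up to Hwang's theorem that $\RT^2_2$ adds no $\Pi^1_1$ consequences to $\RCA+\BII$ (see Section~\ref{sub:earlier}). It remains to enlarge the theory.
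\begin{quote}
\it Which Ramsey-type theorems, for tuples of any size, can be added to $\RCA+\BII$ without proving new $\Pi^1_1$ sentences?
\end{quote}
We answer this question for all statements asserting that finitely many given patterns can be avoided on an infinite set.

\subsection{Ramsey-like statements and the comb principle}

The following class was introduced by Patey~\cite{Patey}.

\begin{defi}[Ramsey-like statement]
Fix $n,k\in\omega$ with $n,k\ge2$. A \emph{pattern} is a coloring $\pi:[m]^n\to k$ with $n\le m\in\omega$. A set $H$ \emph{realizes} $\pi$ under $f:[\N]^n\to k$ if some increasing map from $m$ into $H$ carries $\pi$ to $f$. For a finite set $W$ of patterns, the \emph{Ramsey-like statement} $\RT^n_k(W)$ says that every $f:[\N]^n\to k$ has an infinite set realizing no member of $W$. We call $n$ its \emph{exponent}.
\end{defi}

Examples are Ramsey's theorem, the Erd\H os--Moser theorem, and the thin set theorems $\RT^n_{k,\ell}$, in which a solution may use $\ell$ of the $k$ colors.

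A \emph{tree on} a nonempty finite set $F\subseteq\N$ is a rooted tree in which every inner vertex has a left and a right child, and whose leaves, from left to right, are the elements of $F$ in increasing order. The \emph{meet} $x\wedge y$ is the lowest common ancestor of $x$ and $y$. Leaves $x_1<\dots<x_n$ form a \emph{comb} if $x_{i+1}\wedge x_{i+2}$ is a proper ancestor of $x_i\wedge x_{i+1}$ for all $i\le n-2$. In other words, the tree brackets them as $(\cdots((x_1x_2)x_3)\cdots x_n)$.

\begin{defi}[Comb principle]
Two sets of leaves $\{x_1<\dots<x_n\}$ and $\{x'_1<\dots<x'_n\}$ are \emph{neighbors} if
\begin{itemize}
\item $x_j\wedge x_{j+1}=x'_j\wedge x'_{j+1}$ for all $j<n$, and
\item they differ at a single position $i$, and $x_i,\dots,x_n$ form a comb.
\end{itemize}
A finite set is \emph{combed} for a coloring $f$ if it is empty or carries a tree in which neighbors always have the same color. An infinite set is combed if all its finite subsets are. A pattern is combed if its domain is combed for it.

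The \emph{comb principle} $\CP$ is the sentence ``for all $n,k\ge2$, every $f:[\N]^n\to k$ has an infinite combed set''.
\end{defi}

Subsets of combed sets are combed, as one sees from the induced tree. The definition also applies to colorings of all finite sets; note that any two distinct singletons are neighbors.

\begin{exa}\label{ex:four}
A coloring of the pairs from $a<b<c$ is combed iff two consecutive terms of $f(ab),f(ac),f(bc)$ are equal. For two colors this is transitivity. By inspecting the five trees on four leaves, one finds that a coloring of the triples from $a<b<c<d$ is combed iff two consecutive terms of
\[
f(abc),\ f(abd),\ f(acd),\ f(bcd)
\]
are equal. Thus $\CP$ contains an Erd\H os--Moser theorem for triples.
\end{exa}

Our main theorem is the following.

\begin{thm}\label{thm:main}
$\WKL+\RT^2_2+\CP$ is a $\Pi^1_1$-conservative extension of $\RCA+\BII$, and hence a $\tilde\Pi^0_3$-conservative extension of $\II$. It is strictly stronger than $\WKL+\RT^2_2$, and it proves every Ramsey-like statement which is $\Pi^1_1$-conservative over $\RCA+\BII$.
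\end{thm}

A Ramsey-like statement of exponent $2$ either follows from $\RT^2_2$ or is refuted by a constant coloring. For higher exponents we obtain a finite criterion. A statement has a \emph{weakly low basis} if, whenever $Q$ has PA degree over $A'$, every $A$-computable instance has a solution $H$ with $(A\oplus H)'\le_T Q$.

\begin{thm}\label{thm:class}
Let $\Ps=\RT^n_k(W)$ with $n\ge3$. The following are equivalent.
\begin{enumerate}
\item[(a)] No pattern in $W$ is combed.
\item[(b)] $\RCA+\CP$ proves $\Ps$.
\item[(c)] $\RCA+\BII+\Ps$ is $\Pi^1_1$-conservative over $\RCA+\BII$.
\item[(d)] $\RCA+\III+\Ps$ is $\Pi^1_1$-conservative over $\RCA+\III$.
\item[(e)] $\Ps$ has a weakly low basis.
\item[(f)] Every computable instance of $\Ps$ has a low$_2$ solution.
\end{enumerate}
Moreover, $\WKL+\RT^2_2$ does not prove $\Ps$ unless $W$ is empty.
\end{thm}

For instance, for two colors it is conservative to ask that the four-term sequence of Example~\ref{ex:four} change color at most twice, but not to ask that it change at most once. By the last clause, none of the nontrivial conservative statements of exponent at least $3$ is a consequence of $\WKL+\RT^2_2$.

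We also find what the nonconservative statements say about models of $\BII+\neg\III$. A countable such model can be expanded to satisfy $\BII+\RT^n_k(W)$ exactly when its $\Sigma^0_2$-definable cuts have an explicit partition property of exponent $n-1$ (Theorem~\ref{thm:transfer}).

\subsection{Earlier conservation results}\label{sub:earlier}

Hirst~\cite{Hirst} derived $\BII$ from $\RT^2_2$. Cholak, Jockusch and Slaman~\cite{CJS} proved $\Pi^1_1$-conservation over $\RCA+\III$, and Chong, Slaman and Yang~\cite{CSY} showed that $\RT^2_2$ does not imply $\III$. After \cite{PY}, Le Hou\'erou, Levy Patey and Yokoyama~\cite{LPY} reached $\tilde\Pi^0_4$-conservation over $\RCA+\BII$. Full $\Pi^1_1$-conservation of $\RT^2_2$ is due to Hwang, as reported in \cite[Section~1.1]{OVW}. We do not use that theorem. It comes out as a special case of our argument, and we claim no novelty for that case.

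Fiori-Carones, Ko{\l}odziejczyk, Wong and Yokoyama~\cite{FKWY} related conservation over $\BII+\neg\III$ to weakly low basis theorems formalized in that theory. Theorem~\ref{thm:class} shows that, for Ramsey-like statements, it is enough for the basis theorem to be true. Theorem~\ref{thm:transfer} has an analogue one level lower, by Ko{\l}odziejczyk, Kowalik and Yokoyama~\cite{KKY}: over $\mathsf{RCA}^*_0$, Ramsey's theorem transfers between a model and its $\Sigma^0_1$-definable cuts, with the exponent unchanged.

We shall use the following extension theorems. An \emph{$\omega$-extension} adds sets but no numbers.

\begin{thm}\label{thm:known}
Let $(M,S)$ be a countable model of $\RCA$.
\begin{enumerate}
\item[(1)] {\rm(Harrington, see \cite{SOSOA})} It has an $\omega$-extension satisfying $\WKL$.
\item[(2)] {\rm(Cholak, Jockusch and Slaman \cite{CJS})} If it satisfies $\III$, it has an $\omega$-extension satisfying $\WKL+\III+\RT^2_2$.
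\item[(3)] {\rm(Towsner \cite{Towsner})} If it satisfies $\III$ and $G\subseteq M$ is arbitrary, it has an $\omega$-extension satisfying $\RCA+\III$ in which $G$ is $\Delta^0_3$-definable.
\end{enumerate}
\end{thm}

We also use three standard facts (see \cite{HP,Hirst,PY}). Over $\RCA$, $\BII$ is equivalent to the infinite pigeonhole principle. The theory $\RCA+\BII$ is $\tilde\Pi^0_3$-conservative over $\II$. The $\Delta^0_2$-definable sets of a model of $\RCA+\III$ form a model of $\RCA$.

\subsection{Models, cuts and notation}

As in \cite{PY}, $\omega$ is the set of standard integers, $\N$ is the set of integers of the theory, and a $\tilde\Pi^0_n$ sentence is the universal closure of a $\Pi^0_n$ formula. We write $(M,A)\models\BII$ if the $\Delta_1(A)$-definable subsets of $M$ form a model of $\RCA+\BII$, and similarly for $\III$. When convenient, a coloring is extended by $0$ to all finite sets.

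A \emph{cut} is a nonempty initial segment closed under successor. An $M$-finite set $D$ is \emph{cofinal in} a cut $I$ if $D\cap I$ is unbounded in $I$. We write $\Cod(M/J)$ for the family of traces on $J$ of $M$-finite sets. A proper cut $J$ is \emph{semi-regular} if no $M$-finite set with cardinality in $J$ is cofinal in $J$. In that case $(J,\Cod(M/J))\models\WKL$ (Kirby and Paris~\cite{KP}; see also \cite{SOSOA}).

The second part of the next lemma is a form of the Chong--Mourad coding lemma~\cite{CM}.

\begin{lem}[$\RCA$]\label{lem:code}
Let $g$ be a $\Sigma^0_2$-definable partial function. There is a sequence $(g_s)$ of total functions with $\lim_s g_s(z)=g(z)$ whenever $g(z)$ is defined. If $\BII$ holds and $g$ has bounded domain and range, then some finite function extends $g$.
\end{lem}
\begin{proof}
Write $g(z)=u$ as $\exists v\forall w\,\psi$ with $\psi$ bounded. Let $g_s(z)$ be the first entry of the least pair $\langle u,v\rangle\le s$ with $\forall w\le s\,\psi$, or $0$ if there is none. Convergence follows from $\II$. If $a$ bounds the domain and range, then by $\BII$ one finite function equals $\min(g_s,a){\upharpoonright}a$ for infinitely many $s$. That function extends $g$.
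\end{proof}

\subsection{Structure of this paper}

Section~\ref{sec:large} proves a finite partition theorem for a largeness notion whose levels carry labels. Section~\ref{sec:cuts} uses it to build a cut satisfying $\CP$ while a given $\Sigma^0_2$-definable cut keeps its definition. In Section~\ref{sec:without} we make the new cut isomorphic to the original model, which settles the case where $\III$ fails. Section~\ref{sec:with} treats the case where $\III$ holds. Section~\ref{sec:opt} shows that no combed pattern can be avoided conservatively, and Section~\ref{sec:sep} separates our theory from $\WKL+\RT^2_2$.

\section{Largeness with labels}\label{sec:large}

We work in $\RCA$. Fix a function $h:\N\to\N$ and a bounded formula $\theta(u,v,w)$, possibly with parameters. For $x<y$ let
\[
h(x,y)=\min\{h(s):x<s\le y\}.
\]
The \emph{profile} of $\{x_1<\dots<x_j\}$ is the word $h(x_1,x_2)\cdots h(x_{j-1},x_j)$. The empty set has a profile of its own. A coloring is \emph{canonical} on $X$ if the color of a subset of $X$ depends only on its profile.

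\begin{lem}\label{lem:cancomb}
If $f$ is canonical on $X$, then $X$ is combed for $f$.
\end{lem}
\begin{proof}
Build a tree on a finite $F\subseteq X$ by cutting between consecutive elements $x<y$ with $h(x,y)$ least, and continuing on both sides. Then $h(x,y)$ depends only on $x\wedge y$, for all $x<y$ in $F$. So neighbors have the same profile.
\end{proof}

For $b\ge2$ let $\kappa(b)=b^{(2b)^{b+1}}$ and $\lambda(b)=(\kappa(b)+1)^{\kappa(b)^b}$. By the finite Ramsey theorem, fix an increasing primitive recursive function $R\ge\kappa$ with the following property. If the subsets of size at most $b$ of a set of size $R(b)$ are given $\lambda(b)$ colors, then on some subset of size $b$ the color depends only on the size. We write $R^r$ for the $r$-th iterate of $R$.

\begin{defi}\label{def:cluster}
Let $E$ be finite and $b\ge2$. A nonempty finite set $X$ is an \emph{$(E,r,b)$-cluster} if
\begin{enumerate}
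\item[(i)] $b<\min X$ and $\forall u\le b\ \exists v\le\min X\ \forall w\le\max X\ \theta(u,v,w)$;
\item[(ii)] if $E=\emptyset$, then $X$ is a singleton;
\item[(iii)] if $e=\min E$, then $X$ is the union of \emph{parts} $X_0<\dots<X_{N-1}$, with $N\ge R^r(b)$, such that
\begin{itemize}
\item $X_i$ is an $(E\setminus\{e\},r,b_i)$-cluster, where $b_0=N$ and $b_{i+1}=\max X_i$;
\item $h(x,y)=e$ whenever $x<y$ lie in different parts.
\end{itemize}
\end{enumerate}
\end{defi}

Clusters are iterated forms of the groupings of \cite{PY,KY}. Condition (i), which passes to nonempty subsets, is modeled on the apartness condition of \cite{LPY}.

\begin{lem}\label{lem:basic}
Let $X$ be an $(E,r,b)$-cluster.
\begin{enumerate}
\item[(1)] $X$ is an $(E,r',b')$-cluster whenever $r'\le r$ and $2\le b'\le b$.
\item[(2)] $X$ contains a $(D,r,b)$-cluster for every $D\subseteq E$.
\item[(3)] $h(x,y)\in E$ for all $x<y$ in $X$. Every word over $E$ of length less than $b$ is the profile of a subset of $X$.
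\end{enumerate}
\end{lem}
\begin{proof}
Use induction on $|E|$, and let $e=\min E$. Item (1) and the first claim of (3) are immediate. For (2), shrink every part if $e\in D$, and work inside $X_0$ otherwise. For the rest of (3), cut the word at the occurrences of $e$. This leaves at most $b\le N$ possibly empty words, which we realize in successive parts.
\end{proof}

The point of the next lemma is that no label is lost.

\begin{lem}\label{lem:canon}
Let $X$ be an $(E,r+1,b)$-cluster, let $n,|E|\le b$, and let $f:[X]^{\le n}\to\kappa(b)$. Then $f$ is canonical on some $(E,r,b)$-cluster $Y\subseteq X$.
\end{lem}
\begin{proof}
We use $\Pi^0_1$-induction on $|E|$. The case $E=\emptyset$ is trivial. Otherwise take $e,N,X_i,b_i$ as in Definition~\ref{def:cluster}. The members of $[X]^{\le n}$ have at most $b^b+1\le\kappa(b)$ profiles, and $\kappa(b)\le N\le b_i$.

We choose $(E\setminus\{e\},r,b_i)$-clusters $Y_i\subseteq X_i$ for $i=N-1,\dots,0$, in this order. For $S\in[X_i]^{\le n}$ let $f_i(S)$ be the function
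\[
(U,V)\mapsto f(U\cup S\cup V),\qquad U\subseteq\bigcup_{j<i}X_j,\quad V\in\Big[\bigcup_{j>i}Y_j\Big]^{\le n}.
\]
Assume that $f_j$ is canonical on $Y_j$ for all $j>i$. Then the displayed value depends on $V$ only through the profiles of the sets $V\cap Y_j$. There are at most $2^{b_i+1}$ sets $U$, and at most $\kappa(b)^N\le b_i^{b_i}$ sequences of profiles. Hence $f_i$ takes at most $\kappa(b_i)$ values. The induction hypothesis gives $Y_i$ on which $f_i$ is canonical.

Now color each $L\in[N]^{\le n}$ by the partial function which sends the profiles of sets $S_i\in[Y_i]^{\le n}$, for $i\in L$, to $f(\bigcup_{i\in L}S_i)$. This is well defined, and uses at most $\lambda(b)$ colors for each size of $L$. Since $N\ge R(R^r(b))$, there is a set of $R^r(b)$ indices on which the color depends only on the size. Let $Y$ be the union of the corresponding $Y_i$. It is an $(E,r,b)$-cluster by Lemma~\ref{lem:basic}(1).

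The occurrences of $e$ in the profile of $S\in[Y]^{\le n}$ show how $S$ is divided among the parts. So that profile determines the number of parts which $S$ meets and the profiles of the pieces. It therefore determines $f(S)$.
\end{proof}

\section{Clusters and cuts}\label{sec:cuts}

\subsection{Labels which approach a definable cut}

\begin{defi}
A \emph{ladder} is a bounded function $h:\N\to\N$ such that
\[
I_h=\{i:\exists y\ \forall s>y\ h(s)>i\}
\]
is a cut. For $i\in I_h$, we write $y_i$ for the least such $y$.
\end{defi}

If $h$ is a ladder and $i=\min_{s>x}h(s)$, then $i=0$ or $i-1\in I_h$. So $i\in I_h$ and $y_i>x$. Thus the $y_i$ are unbounded, and $h(s)\in I_h$ for unboundedly many $s$.

\begin{lem}\label{lem:ladder}
If $(M,A)\models\BII$, then every proper $\Sigma_2(A)$-definable cut $I$ is $I_h$ for some $A$-computable ladder $h$. Such a cut exists if $(M,A)\not\models\III$.
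\end{lem}
\begin{proof}
Write $i\in I$ as $\exists v\forall w\,\psi$, and take $c\notin I$. Let $v(i,s)$ be the least $v\le s$ with $\forall w\le s\,\psi$, or $s+1$ if there is none. It is eventually constant in $s$ iff $i\in I$. Let $h(s)$ be the least $i<c$ with $v(i,s+1)\ne v(i,s)$, or $c$ if there is none. Then $I_h=I$ by $\BII$. Finally, if induction fails for a $\Sigma_2(A)$ formula $\varphi$, then $\forall j\le i\,\varphi(j)$ defines a proper cut, and is $\Sigma_2(A)$ by $\BII$.
\end{proof}

\begin{lem}\label{lem:exist}
Let $(M,S)\models\RCA+\BII+\forall u\exists v\forall w\,\theta$. Let $h\in S$ be a ladder, $H\in S$ infinite, and $r,b\in M$ with $b\ge2$. Then $H$ contains an $(E,r,b)$-cluster for some $E$ cofinal in $I_h$.
\end{lem}
\begin{proof}
Let $I=I_h$ and $h<c$. For $a\ge2$ let $\EE_a$ be the family of all $E\subseteq[0,c)$ such that $H$ contains an $(E,r,a)$-cluster. These families are $M$-finite by $\II$, and they decrease with $a$. Let $\EE=\bigcap_a\EE_a$.

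By $\BII$, for each $a$ there is $a^*$ with $\forall u\le a\,\exists v\le a^*\,\forall w\,\theta$. Hence $\emptyset\in\EE$. Members of $\EE$ are disjoint from $I$, because a cluster above $y_i$ has no label $\le i$.

\begin{claim}
If $E\in\EE$, $d\notin I$ and $d\le\min(E\cup\{c\})$, then $E\cup\{e\}\in\EE$ for some $e<d$.
\end{claim}

By $\BII$ it suffices to find, for each $a$, some $e<d$ with $E\cup\{e\}\in\EE_a$. Let $N=R^r(a)$. By $\II$ there are arbitrarily long sequences $X_0<X_1<\cdots$ of subsets of $H$ of the following kind: $X_0$ is an $(E,r,\max(N,a^*))$-cluster, and $X_{j+1}$ is an $(E,r,s_j)$-cluster for some $s_j>\max X_j$ with $h(s_j)<d$. We have $h\ge d$ on each interval $(\min X_j,\max X_j]$. So for $j<l$, $x\in X_j$ and $y\in X_l$,
\[
h(x,y)=h(\max X_j,\min X_l)<d.
\]
By the finite Ramsey theorem, this has a constant value $e$ on some $N$ of the sets. Their union is an $(E\cup\{e\},r,a)$-cluster. This proves the claim.

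To iterate the claim inside $M$, we replace $\EE$ by an $M$-finite ranking. By Lemma~\ref{lem:code}, there is an $M$-finite function $g$ such that, for $i\in I$ and $E\subseteq[0,c)$, we have $g(i,E)=1$ iff $E\in\EE_{y_i+2}$. Let $\rho(E)$ be the least $i$ such that $i\in E\cup\{c\}$ or $g(i,E)=1$ fails. Since the $y_i$ are unbounded,
\[
E\in\EE\iff\rho(E)\notin I.
\]

Put $E_0=\emptyset$. As long as some $e<\rho(E_j)$ satisfies $E_j\cup\{e\}\in\EE_b$, let $e_j$ be the least such $e$ maximizing $\rho(E_j\cup\{e\})$, and put $E_{j+1}=E_j\cup\{e_j\}$. This recursion uses only $M$-finite data, and $e_{j+1}<\rho(E_{j+1})\le e_j$. So it ends with some $E\in\EE_b$.

By the claim with $d=\rho(E_j)$, if $E_j\in\EE$, then $e_j$ is defined and $E_{j+1}\in\EE$, so that $e_j\notin I$. In particular $e_0\notin I$. Conversely, if $e_j\notin I$, then $\rho(E_j)\notin I$, so $E_j$ and $E_{j+1}$ belong to $\EE$. Then $e_{j+1}$ is defined and lies outside $I$.

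Thus $E\setminus I$ is nonempty and has no least element. For $i\in I$, the least element of $E$ above $i$ must therefore lie in $I$.
\end{proof}

\subsection{From a cluster to a model}

Let $\chi:D^{n-1}\to k$, and let $w=w_1\cdots w_{m-1}$ be a word over $D$. For $i<j<m$ put $w(i,j)=\min\{w_s:i<s\le j\}$. Define a pattern on $m$ by
\[
\chi_w(i_1,\dots,i_n)=\chi\big(w(i_1,i_2),\dots,w(i_{n-1},i_n)\big).
\]
If $f$ is obtained by applying $\chi$ to profiles, then a set with profile $w$ has pattern $\chi_w$.

\begin{defi}\label{def:support}
A cut $I$ of $M$ \emph{supports} $\RT^n_k(W)$ if the following holds. For every $M$-finite $D$ cofinal in $I$ and every $M$-finite $\chi:D^{n-1}\to k$, there is an $M$-finite $D'\subseteq D$, cofinal in $I$, such that $\chi_w\notin W$ for all words $w$ over $D'$.
\end{defi}

Every cut supports $\RT^2_2$, since one color class of $\chi:D\to2$ is cofinal.

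\begin{lem}\label{lem:cut}
Let $(M,S)\models\RCA$ be countable and let $I$ be a cut. Let $X$ be an $(E,r,b)$-cluster, with $r$ nonstandard and $E$ cofinal in $I$. Assume that $b$ exceeds the values of $h$ and the number parameters of $\theta$. Then there is a proper cut $J\ni b$ such that, with all set parameters restricted to $J$, the structure $\mathcal J=(J,\Cod(M/J))$ has these properties:
\begin{enumerate}
\item[(a)] $\mathcal J\models\WKL+\BII+\CP+\forall u\exists v\forall w\,\theta$;
\item[(b)] the set $I_h$, evaluated in $\mathcal J$, is $I$;
\item[(c)] $\mathcal J$ satisfies every Ramsey-like statement supported by $I$.
\end{enumerate}
\end{lem}
\begin{proof}
We follow the indicator method of \cite{KP,PY}. A \emph{condition} is a $(D,t,a)$-cluster $Y\subseteq X$, given with its parameters, where $D\subseteq E$ is cofinal in $I$, $t$ is nonstandard and $a\ge b$. Three operations lead from a condition to a smaller one.
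\begin{enumerate}
\item[(1)] Given $i\in I$, remove the labels $\le i$ by Lemma~\ref{lem:basic}(2). Then pass to the second part $Y_1$, with $a=\max Y_0$.
\item[(2)] Given an $M$-finite $f:[X]^n\to k$ with $1\le n,k\le a$, make $f$ canonical by Lemma~\ref{lem:canon}.
\item[(3)] Given a statement $\RT^n_k(W)$ supported by $I$ and an $M$-finite $f:[X]^n\to k$, first apply (2), so that $f$ is given by some $\chi:D^{n-1}\to k$. Then shrink the set of labels to the $D'$ of Definition~\ref{def:support}. The resulting cluster realizes no member of $W$.
\end{enumerate}
List the countably many tasks of these kinds, each infinitely often. Starting from $X$, carry out each one in turn when it applies. Let $J$ be the initial segment determined by the successive values of $a$.

Operation (1) replaces $a$ by an element of the current cluster which exceeds $R(a)$. So $J$ is a cut closed under multiplication, and every cluster $Y$ in the sequence is cofinal in $J$. Every value of $a$ is below $\max Y$, so $\max Y\notin J$.

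Let $F$ be $M$-finite with $|F|\in J$. By (2), the function $x\mapsto|F\cap[0,x]|$ is constant on some $Y$ in the sequence. Then $F\cap J$ is bounded by $\min Y$. Hence $J$ is semi-regular and $\mathcal J\models\WKL$.

Every coloring $[J]^n\to k$ of $\mathcal J$ agrees on $X\cap J$ with an $M$-finite coloring $[X]^n\to k$. By (2) it is canonical on an infinite set $Y\cap J$. For $n=1$ this gives $\BII$, and by Lemma~\ref{lem:cancomb} it gives $\CP$. In the same way, (3) gives (c). Given $u\in J$, take a condition with $a\ge u$. Definition~\ref{def:cluster}(i) supplies $v\in J$ with $\theta(u,v,w)$ for all $w\in J$. This proves (a).

After operation (1) for $i$, we have $h>i$ on $(\min Y_1,\max Y_1]$, which includes a final segment of $J$. Also $h(\max Y_0,\min Y_1)$ is the least label, and lies in $I$. So $h(s)\in I$ for unboundedly many $s\in J$. These two facts give (b).
\end{proof}

\section{Conservation theorem without $\Sigma^0_2$-induction}\label{sec:without}

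\begin{thm}[Transfer]\label{thm:transfer}
Let $(M,A)\models\BII$ be countable, and let $I$ be a proper $\Sigma_2(A)$-definable cut.
\begin{enumerate}
\item[(1)] There is $S\ni A$ such that $(M,S)$ satisfies $\WKL+\RT^2_2+\CP$ and every Ramsey-like statement supported by $I$.
\item[(2)] If $A\in S$ and $(M,S)\models\RCA+\BII$, then $I$ supports every Ramsey-like statement true in $(M,S)$.
\end{enumerate}
\end{thm}

For (1) we choose $\theta$ so that the cut of Lemma~\ref{lem:cut} is isomorphic to $M$. The back-and-forth argument with coded types adapts those of Kossak~\cite{Kossak} and of \cite{FKWY}.

\begin{proof}
Take an $A$-computable ladder $h<c$ with $I_h=I$.

(1) \emph{Finite approximations to the model.} For $i<c$ and any $y$ we define a finite relational structure $\mathfrak A(i,y)$. Let $z_j$ be the largest $s\le y$ with $h(s)\le j$, or $0$ if there is none. The universe is $[0,z_i]$. The relations are $A$, the graphs of addition and multiplication, and the predicates $U_j=[0,z_{\min(i,j)}]$ for $j<c$.

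If $h(s)>i$ for all $s>y$, then $z_j=y_j$ for $j\le i$. The structure is then independent of $y$, and we call it $\mathfrak A_i$. The structures $\mathfrak A_i$ for $i\in I$ exhaust $M$. For $j\le i$, $\mathfrak A_j$ is the substructure of $\mathfrak A_i$ induced on $U_j$.

Let $\tp_0(\mathfrak A,\vec x)$ be the atomic type of $\vec x$. Let $\tp_{q+1}(\mathfrak A,\vec x)$ consist of this atomic type and the set of all $\tp_q(\mathfrak A,\vec x x)$ for $x\in\mathfrak A$. Types are computed primitive recursively, and their codes are bounded by a primitive recursive function of $q$, $c$ and the length of $\vec x$. By induction on $q$, equality of types is preserved when both structures are restricted to a predicate $U_j$ containing the tuples.

Fix a nonstandard $q$. By Lemma~\ref{lem:code}, some $M$-finite function $\tau$ extends $i\mapsto\tp_q(\mathfrak A_i)$. So $M$ satisfies the $\Pi^0_2$ formula
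\[
\forall i<c\ \forall y\ \big[(\forall s>y\ h(s)>i)\to\tp_q(\mathfrak A(i,y))=\tau(i)\big].
\]
Put it in the form $\forall u\exists v\forall w\,\theta$, provably in $\RCA$. Apply Lemma~\ref{lem:exist} with $H=M$, $r$ nonstandard and $b>c,q,\tau$, and then apply Lemma~\ref{lem:cut}.

In the resulting $\mathcal J$, the function $h$ is a ladder with the same cut $I$. Let $\mathfrak B_i$, for $i\in I$, be the structures defined as above in $\mathcal J$. They exhaust $J$. Since $\mathcal J\models\RCA$, primitive recursive functions have the same values in $\mathcal J$ as in $M$. Hence
\[
\tp_q(\mathfrak B_i)=\tau(i)=\tp_q(\mathfrak A_i)\qquad(i\in I).
\]

\emph{The isomorphism.} For $m\in\omega$, say that $\vec x\in M^m$ and $\vec x'\in J^m$ \emph{match} if
\[
\tp_{q-m}(\mathfrak A_i,\vec x)=\tp_{q-m}(\mathfrak B_i,\vec x')
\]
for all sufficiently large $i\in I$. The empty tuples match.

Suppose that $\vec x$ and $\vec x'$ match, and let $x\in M$. Choose $j\in I$ such that the equality holds from $j$ on, $\vec xx$ lies in $\mathfrak A_j$, and $\vec x'$ lies in $\mathfrak B_j$. Apply Lemma~\ref{lem:code} in $M$ and in $\mathcal J$. We get $M$-finite functions $\alpha,\beta$ such that, for $j\le i\in I$ and $x'\in\mathfrak B_j$,
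\[
\alpha(i)=\tp_{q-m-1}(\mathfrak A_i,\vec xx),\qquad
\beta(i,x')=\tp_{q-m-1}(\mathfrak B_i,\vec x'x').
\]
For each such $i$, some $x'\in\mathfrak B_i$ gives $\vec x'x'$ the type $\alpha(i)$. It lies in $U_j$ because $x$ does. Restricting to the predicates $U_l$, we obtain
\[
\exists x'\in\mathfrak B_j\ \forall l\in[j,i]\ \ \alpha(l)=\beta(l,x').
\]
This formula concerns only $M$-finite objects, so by overspill it holds for some $i>I$. For a witness $x'$, the tuples $\vec xx$ and $\vec x'x'$ match. The same argument, with the roles exchanged, adds any given element of $J$.

Matching tuples have the same atomic type, and both models are countable. Therefore $(J,A\cap J)\cong(M,A)$. The image $S$ of $\Cod(M/J)$ under this isomorphism is as required.

(2) Suppose that $(M,S)\models\RT^n_k(W)$, and let $D$ and $\chi$ be given. Replace $h(s)$ by the largest element of $D$ not exceeding it, or by $\min D$ if there is none. Since $D$ is cofinal in $I$, we still have $I_h=I$. Color each $n$-set by the value of $\chi$ on its profile, and let $H\in S$ be an infinite set realizing no member of $W$.

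Apply Lemma~\ref{lem:exist} with $\theta$ trivially true and $b$ nonstandard. It gives an $(E,0,b)$-cluster in $H$ with $E$ cofinal in $I$. By Lemma~\ref{lem:basic}(3), $E\subseteq D$, and $H$ realizes $\chi_w$ for every word $w$ over $E$ of standard length. So $D'=E$ works.
\end{proof}

\begin{cor}\label{cor:axiom}
For every Ramsey-like statement $\Ps$, the theory $\WKL+\BII+\neg\III+\Ps$ is a $\Pi^1_1$-conservative extension of
\[
\RCA+\BII+\neg\III+\text{``every proper $\Sigma^0_2$-definable cut supports $\Ps$''}.
\]
\end{cor}
\begin{proof}
It is an extension by Theorem~\ref{thm:transfer}(2). Suppose that a set witnesses the failure of a $\Pi^1_1$ sentence in a countable model of the displayed theory. Join it with a ladder and apply Theorem~\ref{thm:transfer}(1).
\end{proof}

\begin{exa}
A cut supports $\RT^3_{4,3}$ iff every $M$-finite $g:[D]^2\to2$, with $D$ cofinal, has an $M$-finite cofinal homogeneous set. Indeed, this property lets us make $\chi$ constant on increasing pairs, on decreasing pairs and on the diagonal, which leaves three colors. Conversely, let $\chi(d,d')$ be $g(d,d')$, $2$ or $3$ according as $d<d'$, $d=d'$ or $d>d'$. If $D'$ is not homogeneous, then concatenating four words of length two gives a pattern with all four colors. So over $\BII+\neg\III$, this thin set theorem for triples has the same $\Pi^1_1$ consequences as Ramsey's theorem for pairs on the definable cuts.
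\end{exa}

\section{Conservation theorem with $\Sigma^0_2$-induction}\label{sec:with}

We now use first-jump control, in the manner of \cite{CJS}. Formalizations of this method for pairs can be found in \cite{IY}. The combinatorial step is the following lemma.

\begin{lem}[$\RCA$]\label{lem:glue}
Let $B<Y$ be nonempty finite sets and $y\in Y$. Let $g$ color the subsets of $B\cup Y$ and be constant on singletons. Suppose that
\begin{itemize}
\item $B$ is combed for $U\mapsto(g(U),g(U\cup\{y\}))$, and
\item $Y$ is combed for $V\mapsto(g(U\cup V))_{U\subseteq B}$.
\end{itemize}
Then $B\cup Y$ is combed for $g$.
\end{lem}
\begin{proof}
Join the two trees under a new root. Let $S,S'$ be neighbors of size at least two, differing in the elements $x_i,x'_i$. These elements have the same meet with an adjacent element, so they lie on the same side of the root.

If they lie in $Y$, then $S\cap B=S'\cap B$, while $S\cap Y$ and $S'\cap Y$ are neighbors. The second hypothesis gives $g(S)=g(S')$.

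If they lie in $B$, then $S\cap B$ and $S'\cap B$ are neighbors. The comb condition forces $|S\cap Y|\le1$, since the root has no proper ancestor. By the second hypothesis applied to singletons, we may replace the element of $S\cap Y$, if there is one, by $y$. The first hypothesis then applies.
\end{proof}

\begin{prop}[$\WKL$]\label{prop:basis}
Suppose that $A'$ exists and that $f:[\N]^n\to k$ is $A$-computable, with $n\ge2$. Then $f$ has an infinite combed set $H$ such that $(A\oplus H)'$ exists.
\end{prop}
\begin{proof}
Fix a set $C$ with $C'\le_T A'$ whose columns form an effectively coded model of weak K\"onig's lemma containing $A$. This means that, from an index for a $\Pi^0_1$ class relative to given columns, we can compute the number of a column which lies in the class if the class is nonempty. There is an infinite $A$-computable binary tree all of whose paths are such codes \cite[Section~3]{FKWY}, so $C$ is given by the formalized low basis theorem \cite{HP}.

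Since $C'$ exists, $\BII$ holds relative to $C$. So every $C$-computable finite partition of an infinite column has an infinite part. Being infinite is a $\Pi^0_1(C')$ property of a part. By weak K\"onig's lemma, fix a function which selects an infinite part from an index of any such partition.

A \emph{condition} $p=(F,X,g)$ consists of a finite set $F$, an infinite column $X>F$, and a column $g:[\N]^{<\N}\to l$, given with $l$, which is constant on the singletons from $X$. Let $[p]$ be the family of sets $F\cup Y$ where $Y\subseteq X$ is finite and combed for $g$. A condition $p'=(F',X',g')$ \emph{extends} $p$ if $F'$ end-extends $F$ and $[p']\subseteq[p]$.

Let $\varphi$ be a $\Sigma^0_1(A)$ property of finite sets. We find an extension $p'$ such that either $\varphi(F')$ holds or no member of $[p']$ satisfies $\varphi$. Consider the $\Pi^0_1$ class of all $\hat g:[\N]^{<\N}\to l$ such that no finite $B\subseteq X$ combed for $(g,\hat g)$ satisfies $\varphi(F\cup B)$. The oracle $C'$ decides whether it is empty.

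\emph{Case 1: the class is nonempty.} Take a column $\hat g$ in it. Select an infinite $X'\subseteq X$ on whose singletons $\hat g$ is constant. Then $p'=(F,X',(g,\hat g))$ extends $p$, and no member of $[p']$ satisfies $\varphi$.

\emph{Case 2: the class is empty.} By compactness there is $t$ such that every $\hat g$ has a witness $B\subseteq X\cap[0,t]$. Select an infinite $X'\subseteq X\setminus[0,t]$ on which
\[
y\mapsto(g(U\cup\{y\}))_{U\subseteq[0,t]}
\]
is constant. Let $B$ be a witness for $\hat g(U)=g(U\cup\{y\})$, where $y\in X'$. Put $g'(V)=(g(U\cup V))_{U\subseteq B}$. Then $p'=(F\cup B,X',g')$ is a condition, it extends $p$ by Lemma~\ref{lem:glue}, and $\varphi(F\cup B)$ holds.

Start from $(\emptyset,\N,f)$. At step $2e$, let $\varphi(S)$ say that $\Phi_e^{A\oplus S}(e)$ converges without querying $S$ beyond its maximum. At odd steps, let $\varphi(S)$ say that $S\ne F$. Case 2 then occurs, because singletons are combed.

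Each step is computable from $C'$ and the selector. Being a condition and being an extension are $\Pi^0_1(C')$ properties. So $\II$ shows that the construction runs through all of $\N$. The union $H$ of the sets $F$ is infinite and combed for $f$. Finally, $e\in(A\oplus H)'$ iff Case 2 occurs at step $2e$.
\end{proof}

\begin{thm}\label{thm:with}
If $(M,A)\models\III$ is countable, then there is $S\ni A$ such that $(M,S)\models\WKL+\III+\RT^2_2+\CP$.
\end{thm}
\begin{proof}
The $\Delta_2(A)$-definable sets form a model of $\RCA$. Extend it to a model of $\WKL$ by Theorem~\ref{thm:known}(1), and apply Proposition~\ref{prop:basis} there. Any $A$-computable instance of $\CP$ gets a solution $H$ such that $(A\oplus H)'$ belongs to a model of $\II$. Thus $(M,A\oplus H)\models\III$. Theorem~\ref{thm:known}(2) gives the same conclusion for instances of $\RT^2_2$ and of weak K\"onig's lemma. Iterate $\omega$ times, treating every instance which appears, and take the union of the resulting Turing ideals.
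\end{proof}

\begin{cor}\label{cor:cons}
$\WKL+\RT^2_2+\CP$ is $\Pi^1_1$-conservative over $\RCA+\BII$. The same holds with $\III$ added to both theories.
\end{cor}
\begin{proof}
Let $(M,A)\models\BII+\neg\varphi(A)$ be countable, with $\varphi$ arithmetical. Apply Theorem~\ref{thm:with} if $(M,A)\models\III$. Otherwise apply Lemma~\ref{lem:ladder} and Theorem~\ref{thm:transfer}(1).
\end{proof}

\section{Optimality of the comb principle}\label{sec:opt}

Fix a combed pattern $\pi:[m]^n\to k$ with $n\ge3$, a tree witnessing that it is combed, and $d=\binom mn$. We show that avoiding $\pi$ is not conservative.

\subsection{Realizing a combed pattern}

An \emph{array} is a finite or infinite sequence $p_0,p_1,\dots$ of partial functions from $\N$ to $k$ whose domains are pairwise disjoint and have size at most $d$. A sequence of functions $G_s:\N\to k$ \emph{meets} an infinite array if there is $c$ such that, for all sufficiently large $s$, $G_s$ extends one of $p_0,\dots,p_c$.

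The coloring in the next lemma is defined from common initial segments, as in the Erd\H os--Hajnal stepping-up construction. The idea that a missing configuration computes the halting set is familiar from the work of Cholak and Patey~\cite{CP}.

\begin{lem}[$\RCA+\III$]\label{lem:realize}
For every set $Z$ and every $Z'$-computable sequence $(G_s)$, there is a $Z$-computable $f:[\N]^n\to k$ with the following property. Suppose that $H$ is infinite, that $Z'\not\le_T Z\oplus H$, and that $(G_s)$ meets every infinite $(Z\oplus H)'$-computable array. Then $H$ realizes $\pi$ under $f$.
\end{lem}

Here the jumps are definable classes, and need not exist as sets.

\begin{proof}
\emph{The pattern.} Given leaves $x_1<\dots<x_n$, let $u_i=x_i\wedge x_{i+1}$, and let $j$ be least such that $x_j,\dots,x_n$ form a comb. We call
\[
z=(x_1,\dots,x_{j-1};\,u_{j+1},\dots,u_{n-1})
\]
an \emph{argument} of the vertex $u_j$.

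The color of $\{x_1,\dots,x_n\}$ depends only on $u_j$ and $z$. Indeed, $x_{j-1}$, if present, lies outside the subtree of $u_j$. So we may move $x_j$ within the left subtree of $u_j$, and $x_{i+1}$ within the right subtree of $u_i$ for $i\ge j$, and each move leads to a neighbor. Write $\pi_u(z)$ for the color determined by $u$ and $z$.

Order the vertices in preorder: first a vertex, then its left subtree, then its right subtree. Every argument of $u$ has $n-2\ge1$ entries, and all of them precede $u$.

\emph{The coloring.} Let $K=Z'$, and let $K_x$ consist of the first $x$ elements in a one-to-one enumeration of $K$. We view these sets as binary sequences. A string is \emph{true} if it is an initial segment of $K$.

Write $G_s(z)=\Phi^K(s,z)$, where $\Phi$ only outputs values below $k$. For a string $\sigma$, take the largest $s\le|\sigma|$ such that $\Phi^\sigma$ converges on $[0,s]^2$ within $|\sigma|$ steps. Put $G_\sigma(z)=\Phi^\sigma(s,z)$ for $z\le s$, and $G_\sigma(z)=0$ in all other cases. Along the true strings, $s$ tends to infinity and $G_\sigma$ agrees with $G_s$ on $[0,s]$.

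For numbers $x_1<\dots<x_n$, let $\sigma_i$ be the longest common initial segment of $K_{x_i}$ and $K_{x_{i+1}}$. Let $j$ be least with $\sigma_j\succ\dots\succ\sigma_{n-1}$. Identifying tuples with their codes, put
\[
f(x_1,\dots,x_n)=G_{\sigma_j}(x_1,\dots,x_{j-1};\,\sigma_{j+1},\dots,\sigma_{n-1}).
\]

\emph{Embeddings.} Let $H$ be as in the statement. An \emph{embedding} is a map $e$, defined on an initial segment of the vertices, which sends inner vertices to strings and leaves to elements of $H$, subject to two requirements.
\begin{itemize}
\item Suppose that $v$ is in the left subtree of $u$. If $v$ is inner, then $e(u)0\preceq e(v)$. If $v$ is a leaf, then $e(u)0\prec K_{e(v)}$ and $e(v)>|e(u)|$. The same holds for the right subtree, with $e(u)1$.
\item $G_{e(u)}(e(z))=\pi_u(z)$ for every inner $u$ in the domain and every argument $z$ of $u$.
\end{itemize}
Being an embedding is decidable in $Z\oplus H$. For leaves $v<v'$, the first requirement gives $e(v)<e(v')$, and shows that $e(v\wedge v')$ is the longest common initial segment of $K_{e(v)}$ and $K_{e(v')}$. So an embedding of the whole tree yields a realization of $\pi$ in $H$.

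An embedding is \emph{above} $a$ if its numbers and the lengths of its strings all exceed $a$. It is \emph{ready} for a vertex $v$ if its domain consists of the vertices preceding $v$, and each proper ancestor $u$ of $v$ satisfies the following.
\begin{itemize}
\item If $v$ is in the right subtree of $u$, then $e(u)1$ is true.
\item If $v$ is in the left subtree of $u$, then $e(u)0$ is true, and the restriction of $e$ to the vertices up to and including $u$ does not extend to an embedding defined on all of that subtree.
\end{itemize}
Readiness is decidable in $(Z\oplus H)'$. The empty map is ready for the root. Let $v$ be the last vertex for which there are ready embeddings above every $a$.

Suppose first that $v$ is a leaf. Extend a ready embedding by sending $v$ to a sufficiently large element of $H$. If $v$ were in the left subtree of some ancestor, it would be the last vertex of that subtree for the lowest such ancestor. This would contradict readiness. So $v$ is the last vertex of the tree, and we are done.

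Suppose now that $v$ is inner. Fix $a$ such that no embedding above $a$ is ready for a child of $v$. By $\III$, there is a $(Z\oplus H)'$-computable sequence $e_0,e_1,\dots$ of embeddings ready for $v$, each above $a$ and above all numbers and lengths used by the earlier ones. Let $p_i$ send $e_i(z)$ to $\pi_v(z)$, for each argument $z$ of $v$. Since arguments are nonempty, the $p_i$ form an array.

The sequence $(G_s)$ meets this array. So there are $c$ and $a'\ge a$ such that, for every true $\sigma$ longer than $a'$, the map $e_i\cup\{v\mapsto\sigma\}$ is an embedding for some $i\le c$. Let $V$ be the set of strings $\sigma$ such that, for some $i\le c$, this map extends to an embedding defined on the whole left subtree of $v$. Then $V$ is $\Sigma^0_1(Z\oplus H)$. Let $\sigma$ be true and longer than $a'$.
\begin{itemize}
\item If $\sigma1$ is true, then $\sigma\notin V$. Otherwise some embedding above $a$ would be ready for the right child of $v$.
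\item If $\sigma0$ is true, then $\sigma\in V$. Otherwise some embedding above $a$ would be ready for the left child of $v$.
\end{itemize}
Thus exactly one of $|\sigma|\in K$ and $\sigma\in V$ holds, and enumerating both sets gives the next bit of $K$. Starting from one long true string, we compute $K$ from $Z\oplus H$. This is a contradiction.
\end{proof}

\subsection{Nonconservation}

\begin{thm}\label{thm:noncons}
If $\pi\in W$, then $\RCA+\BII+\RT^n_k(W)$ proves a $\Pi^1_1$ sentence which is not provable in $\RCA+\III$.
\end{thm}
\begin{proof}
Let $\Theta$ be the following $\Sigma^1_1$ sentence.
\begin{quote}
There are a set $Z$, a number $c$, and a $Z'$-computable sequence $(G_s)$ with a pointwise limit $G:\N\to k$, such that $G$ extends a member of every array $p_0,\dots,p_c$.
\end{quote}
We show that $\neg\Theta$ is as required.

\emph{$\Theta$ is consistent with $\RCA+\III$.} Take a countable nonstandard model of this theory, with first-order part $M$, and a nonstandard $c$. Construct $G:M\to k$ externally in $\omega$ steps, fixing finitely many values at each step. Any $M$-finite array of length $c+1$ has a member whose domain avoids the points treated so far, and this domain has standard size. So we can make $G$ total and make it extend a member of each such array. By Theorem~\ref{thm:known}(3), the graph of $G$ is $\Delta_3(Z)$-definable for some $Z$ with $(M,Z)\models\III$. Lemma~\ref{lem:code}, applied in the model of $\Delta_2(Z)$-definable sets, provides $(G_s)$.

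\emph{$\RCA+\BII+\Theta$ refutes $\RT^n_k(W)$.} Work in a model of this theory. The function $G$ is not constant on any finite set of size $c+1$, as we see from an array of one-point functions taking another value.

Suppose that $\III$ fails. Take a ladder $h<c'$ and put $a=(c+1)k^{c'}$. By Lemma~\ref{lem:code}, there is a finite $g:c'\times a\to k$ with $g(i,z)=G_{y_i}(z)$ for $i\in I_h$ and $z<a$. Some $c+1$ numbers $z$ have the same function $g(\cdot,z)$. Since the $y_i$ are unbounded, $G$ is constant on these numbers, a contradiction. So $\III$ holds.

If $Z'$ existed as a set, then $G$ would be $\Sigma^0_2$-definable. Its initial segments would be finite by Lemma~\ref{lem:code}, which gives the same contradiction. Hence $Z'\not\le_T Z\oplus H$ for every set $H$.

Finally, $(G_s)$ meets every $\Delta^0_2$-definable infinite array. Its first $c+1$ terms form a finite array, and $(G_s)$ converges on the member which $G$ extends. By Lemma~\ref{lem:realize}, there is a coloring under which every infinite set realizes $\pi$.
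\end{proof}

The corresponding fact in the standard model uses a diagonalization of Jockusch~\cite{Jockusch}.

\begin{thm}\label{thm:low2}
There is a computable $f:[\omega]^n\to k$ under which every infinite low$_2$ set realizes $\pi$.
\end{thm}
\begin{proof}
Define $G_s$ from $\emptyset'$ by treating $e=0,\dots,s$ in turn. Suppose that the stage-$s$ approximations to $\Phi_e^{\emptyset''}(0),\dots,\Phi_e^{\emptyset''}(ed)$ form an array. At most $ed$ values of $G_s$ have been fixed, so some member of the array avoids them. Make $G_s$ extend that member. At the end, set the remaining values to $0$.

Then $(G_s)$ meets every infinite $\emptyset''$-computable array. A low$_2$ set $H$ satisfies $H'\le_T\emptyset''$ and $\emptyset'\not\le_T H$. Apply Lemma~\ref{lem:realize} with $Z=\emptyset$.
\end{proof}

\begin{cor}
For $n\ge2$ and $1\le\ell<k$, the statement $\RT^n_{k,\ell}$ is $\Pi^1_1$-conservative over $\RCA+\BII$ iff $n=2$.
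\end{cor}
\begin{proof}
For $n=2$ use Corollary~\ref{cor:cons}. In the tree $(x_1(x_2(x_3\cdots)))$, combs have at most two elements. So for $n\ge3$, neighbors have the same least element, and every pattern whose colors depend only on the least element is combed. Such a pattern can use $\ell+1$ colors. Apply Theorem~\ref{thm:noncons}.
\end{proof}

\section{Separation from $\RT^2_2$}\label{sec:sep}

\begin{thm}\label{thm:sep}
For $n\ge3$ and $k\ge2$, some model of $\WKL+\RT^2_2$ contains a coloring $f:[\N]^n\to k$ under which every infinite set realizes every pattern.
\end{thm}
\begin{proof}
We use the theorem of Ne\v set\v ril and R\"odl~\cite{NR} and of Abramson and Harrington~\cite{AH}. It concerns finite linear orders with a $k$-coloring of their $n$-subsets. For any two such structures $P,Q$ and any $l$, there is a third in which every $l$-coloring of the copies of $P$ is constant within some copy of $Q$.

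Call such a structure \emph{$b$-universal} if it contains a copy of every structure of size $b$. Since $n\ge3$, there is only one structure of size one and only one of size two. So there is an increasing computable $R\ge\kappa$ with the following property. If the subsets of size at most two of an $R(b)$-universal structure are given $\lambda(b)$ colors, then the color depends only on the size within some $b$-universal substructure.

Use this $R$ in Definition~\ref{def:cluster}, with $\theta$ trivially true. The \emph{hull} of a set $Y$ is the interval $[\min Y,\max Y]$. We define \emph{rich} clusters, relative to a coloring $f$, by adding a requirement to clause (iii) at every level of the recursion:
\begin{quote}
$f$ is constant on the product of the hulls of any $n$ distinct parts, and the induced coloring of $[N]^n$ is $R^r(b)$-universal.
\end{quote}
Shrinking the parts preserves this requirement, so Lemma~\ref{lem:basic} holds for rich clusters. Lemma~\ref{lem:canon} holds for rich clusters and colorings of sets of size at most two. Its proof is unchanged, except that the final set of indices is chosen $R^r(b)$-universal.

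For all $E,r,b$ there are $h$, $f$ and a rich $(E,r,b)$-cluster for them. To see this by induction on $|E|$, take an $R^r(b)$-universal structure, of size $N$, and construct $N$ parts one after another. Each part constrains $h$ and $f$ only on its hull. Set $h=\min E$ on the intervals $(\max X_i,\min X_{i+1}]$, and copy the universal structure onto the products of hulls. Give $h$ and $f$ the value $0$ wherever they remain undefined at the end.

Now let $M$ be a countable nonstandard elementary extension of $\omega$, with its definable sets. Take such a cluster with $r=b$ nonstandard and $E=[0,b)$, and let $I=\omega$. Run the construction of Lemma~\ref{lem:cut} with rich clusters. Use operation (2) only for exponents one and two, and operation (3) only for $\RT^2_2$. For each $M$-finite set $H$, add the following operation, in which $Y_0,Y_1$ are the first two parts of the current cluster.
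\begin{enumerate}
\item[(4)] If $H$ misses the hull of some part of $Y_0$, pass to that part. Otherwise pass to $Y_1$.
\end{enumerate}
As before, $\mathcal J\models\WKL+\RT^2_2$, and every cluster in the sequence has its minimum in $J$ and its maximum outside $J$.

In the first case of (4), $H\cap J$ is bounded in $J$. In the second case, $H$ meets the hull of every part of $Y_0$. It then realizes every standard pattern within $[0,\max Y_0]\subseteq J$. So the restriction of $f$ to $J$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Condition (a) is a finite fact, verifiable in $\RCA$, and it makes every combed set a solution to $\Ps$. So (a) implies (b). By Corollary~\ref{cor:cons}, (b) implies (c) and (d). By Theorem~\ref{thm:noncons}, each of these implies (a).

A set of PA degree over $A'$ computes all members of some $\omega$-model of $\WKL$ containing $A'$. So (a) implies (e), by Proposition~\ref{prop:basis}. Taking that set low over $\emptyset'$ shows that (e) implies (f). By Theorem~\ref{thm:low2}, (f) implies (a). The last clause follows from Theorem~\ref{thm:sep}.
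\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conservation is Corollary~\ref{cor:cons}. By Example~\ref{ex:four}, the pattern $0,1,0,1$ on the triples from four points is not combed. So $\CP$ proves that it can be avoided, while $\WKL+\RT^2_2$ does not, by Theorem~\ref{thm:sep}.

Let $\RT^n_k(W)$ be conservative. If $n\ge3$, it follows from $\CP$ by Theorem~\ref{thm:class}. If $n=2$, then by consistency $W$ contains no constant pattern, so the statement follows from $\RT^2_2$.
\end{proof}

\section{Open questions}

Corollary~\ref{cor:axiom} describes the nonconservative statements exactly when $\III$ fails. When $\III$ holds, Theorem~\ref{thm:noncons} exhibits a new consequence, but we have no axiomatization.

\begin{question}
What are the $\Pi^1_1$ consequences of $\RCA+\III+\RT^n_k(W)$ when $n\ge3$ and $W$ contains a combed pattern?
\end{question}

Our statements quantify over all colorings. Others restrict the instances, such as the bounded Ramsey theorem for triples, which has a weakly low basis by Patey and Shafer~\cite{PS}.

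\begin{question}
Is $\Pi^1_1$-conservativity over $\RCA+\BII$ still decidable if the instances are also required to avoid a finite set of patterns?
\end{question}

The model of Theorem~\ref{thm:sep} is nonstandard.

\begin{question}
Does every $\omega$-model of $\WKL+\RT^2_2$ satisfy $\CP$?
\end{question}

\end{document}
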